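\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\Fq{\mathbf F_q}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Anti-Invariant Subspaces by Double Counting]{Enumeration of Anti-Invariant Subspaces\\ by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the formula of Prasad and Ram for the number of anti-invariant subspaces of a linear operator over a finite field.
  One double count reduces the formula to the case of the zero operator, where it is a telescoping sum.
  The same count accounts for the appearance of the $q$-Hermite Catalan matrix.
\end{abstract}
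\maketitle

\section{Introduction}
Throughout, $\Fq$ is the field with $q$ elements and $T\in M_n(\Fq)$ is an arbitrary operator on $V=\Fq^n$.
The Gaussian binomial coefficient $\qbin ab$ is taken to be zero unless $0\leq b\leq a$.
We write $X_j^T$ for the number of $j$-dimensional subspaces $W\subset V$ that are \emph{invariant}, meaning that $TW\subset W$.
In particular, $X_{-1}^T=0$.
\begin{definition}
  Call a subspace $U\subset V$ \emph{anti-invariant} when $\dim(U+TU)=2\dim U$, that is, when $T$ is injective on $U$ and $U\cap TU=0$.
  Write $\omega^T_{n\ell}$ for the number of such subspaces of dimension $\ell$.
\end{definition}
\begin{theorem*}[Prasad and Ram \cite{PRanti}]
  Every $T\in M_n(\Fq)$ and every integer $\ell\geq 0$ satisfy
  \begin{equation}
    \label{eq:main}
    \omega^T_{n\ell} = q^{\binom \ell 2}\sum_{j=0}^{\ell} (-1)^j(X^T_j-X^T_{j-1})\qbin{n-\ell-j}{n-2\ell}q^{\binom{\ell-j+1}2}.
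  \end{equation}
\end{theorem*}
The proof given here uses only elementary linear algebra and the finite $q$-binomial theorem.

The notion of anti-invariance is due to Barr\'ia and Halmos \cite{BH}.
Counting anti-invariant subspaces is an instance of a problem of Bender, Coley, Robbins and Rumsey \cite{BCRR}, who studied the distribution of the dimensions of $W,\ W+TW,\dotsc$ by M\"obius inversion on the lattice of subspaces.
Prasad and Ram proved \eqref{eq:main} first for $n=2\ell$ \cite{PRsplit} and then in general \cite{PRanti}.
They use a recurrence of Chen and Tseng \cite{CT} to show that $\omega^T_{n\ell}$ is a linear combination of the $X_j^T$ with coefficients independent of $T$.
They then identify the coefficients by testing on $\ell+1$ operators.
This requires the known count for an operator with irreducible characteristic polynomial, a degree argument showing that a determinant is non-zero, and Heine's transformation applied to ${}_2\phi_1$ series.
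Ram \cite{Ram} later solved the problem of \cite{BCRR} in general and obtained the number of anti-invariant subspaces as an application.
His proof combines the Chen--Tseng recurrence with results on diagonal operators and $q$-Whittaker functions.

We go in the opposite direction and express $X_j^T$ in terms of the numbers $\omega^T_{nk}$ (Proposition~\ref{prop:inverse}).
This identity can also be read off from Ram's theorem by restricting to two variables; what we contribute is a direct proof of it.
The idea of counting nested pairs $U\subset W$ in two ways comes from Chen and Tseng, whose pairs have $U$ contained in $W\cap T^{-1}W$.
We ask instead that $U$ meet $W\cap T^{-1}W$ trivially.
This forces $U$ to be anti-invariant, so the count closes at once and leaves no recurrence to solve.

\subsection*{A road map}
Section~\ref{sec:count} contains the double count.
In Section~\ref{sec:reduction} we use it to reduce \eqref{eq:main} to the case $T=0$, which is settled in Section~\ref{sec:telescope}.
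Section~\ref{sec:hermite} is not needed for the main theorem.
It recovers the application to the $q$-Hermite Catalan matrix given in \cite{PRanti}.

\section{An Inverse Formula}
\label{sec:count}
We need two standard facts.
First, if $K$ has codimension $d$ in an $m$-dimensional space $E$ over $\Fq$, then
\begin{equation}
  \label{eq:skew}
  \#\{L\subset E\mid \dim L=k,\ L\cap K=0\}=q^{k(m-d)}\qbin dk.
\end{equation}
Indeed, there are $\qbin dk$ choices for the image of $L$ in $E/K$, and $|K|^k$ ways to lift a fixed basis of that image.
The second fact is the $q$-binomial theorem \cite[Ex.~1.2(vi)]{GR}:
\begin{equation}
  \label{eq:qbt}
  \sum_{k=0}^d(-1)^kq^{\binom k2}\qbin dk x^k=\prod_{i=0}^{d-1}(1-q^ix).
\end{equation}
\begin{proposition}
  \label{prop:inverse}
  For every integer $j$,
  \begin{equation}
    \label{eq:inverse}
    X_j^T=\sum_{0\leq k\leq n/2}(-1)^kq^{-\binom k2}\qbin{n-2k}{j-k}\omega^T_{nk}.
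  \end{equation}
\end{proposition}
\begin{proof}
  Consider the pairs of subspaces $U\subset W$ of $V$ such that $\dim W=j$ and
  \begin{equation}
    \label{eq:pair}
    Tu\notin W\text{ for every non-zero }u\in U.
  \end{equation}
  Give such a pair the weight $(-1)^kq^{\binom k2+k(1-j)}$, where $k=\dim U$.
  We add up the weights in two ways.

  Fix $W$, and let $d$ be the codimension in $W$ of $K=\{w\in W\mid Tw\in W\}$.
  Condition \eqref{eq:pair} says that $U\cap K=0$, so by \eqref{eq:skew} there are $q^{k(j-d)}\qbin dk$ choices of $U$ of dimension $k$.
  By \eqref{eq:qbt}, the pairs with this $W$ have total weight
  \begin{displaymath}
    \sum_{k=0}^d(-1)^kq^{\binom k2}\qbin dk q^{k(1-d)}=\prod_{i=0}^{d-1}(1-q^{i+1-d}).
  \end{displaymath}
  The product is $1$ if $d=0$, that is, if $W$ is invariant, and is $0$ otherwise.
  Hence the sum of all the weights is $X_j^T$.

  Now fix $U$, of dimension $k$.
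  Condition \eqref{eq:pair} says that $T$ is injective on $U$ and $W\cap TU=0$.
  Since $U\subset W$, it can hold only if $U$ is anti-invariant.
  For anti-invariant $U$ and any $W\supset U$, we have $W\cap(U\oplus TU)=U\oplus(W\cap TU)$.
  So \eqref{eq:pair} holds exactly when $W/U$ meets $(U\oplus TU)/U$ trivially.
  The latter subspace has dimension $k$ and codimension $n-2k$ in $V/U$, so by \eqref{eq:skew} there are $q^{k(j-k)}\qbin{n-2k}{j-k}$ choices of $W$.
  As $\binom k2+k(1-j)+k(j-k)=-\binom k2$, the sum of all the weights is the right hand side of \eqref{eq:inverse}.
\end{proof}

\section{Reduction to the Zero Operator}
\label{sec:reduction}
Both sides of \eqref{eq:main} vanish when $2\ell>n$, so assume that $n\geq 2\ell$.
Let $S(n,\ell)$ be the value of the sum in \eqref{eq:main} for $T=0$:
\begin{displaymath}
  S(n,\ell)=\sum_{j=0}^\ell(-1)^j\left(\qbin nj-\qbin n{j-1}\right)\qbin{n-\ell-j}{n-2\ell}q^{\binom{\ell-j+1}2}.
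\end{displaymath}
For arbitrary $T$, substitute \eqref{eq:inverse} for $X_j^T$ and $X_{j-1}^T$ in the sum in \eqref{eq:main}.
Only terms with $k\leq j\leq\ell$ contribute, and the coefficient of $q^{-\binom k2}\omega^T_{nk}$ is
\begin{displaymath}
  \sum_{j=k}^\ell(-1)^{j-k}\left(\qbin{n-2k}{j-k}-\qbin{n-2k}{j-k-1}\right)\qbin{n-\ell-j}{n-2\ell}q^{\binom{\ell-j+1}2}.
\end{displaymath}
This is $S(n-2k,\ell-k)$, because $n-\ell-j$, $n-2\ell$ and $\ell-j$ do not change when $(n,\ell,j)$ is replaced by $(n-2k,\ell-k,j-k)$.
The right hand side of \eqref{eq:main} therefore equals
\begin{equation}
  \label{eq:reduced}
  \sum_{k=0}^\ell q^{\binom\ell2-\binom k2}S(n-2k,\ell-k)\,\omega^T_{nk}.
\end{equation}
It remains to show that only the term $k=\ell$ survives, with coefficient $1$.

\section{A Telescoping Sum}
\label{sec:telescope}
\begin{lemma}
  \label{lem:zero}
  For $n\geq 2\ell\geq 0$, the sum $S(n,\ell)$ is $1$ if $\ell=0$, and is $0$ otherwise.
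\end{lemma}
\begin{proof}
  The case $\ell=0$ is immediate, so let $\ell>0$.
  For $-1\leq j\leq\ell$, put
  \begin{displaymath}
    b_j=\qbin nj,\qquad c_j=\qbin{n-\ell-j}{n-2\ell}q^{\binom{\ell-j+1}2},\qquad t_j=(q^\ell-q^j)b_jc_j.
  \end{displaymath}
  For $0\leq j\leq\ell$, the product formula for Gaussian binomial coefficients gives
  \begin{displaymath}
    (q^\ell-q^{j-1})c_{j-1}=(q^{n-j+1}-q^\ell)c_j,\qquad (q^j-1)b_j=(q^{n-j+1}-1)b_{j-1}.
  \end{displaymath}
  Using these two relations in turn,
  \begin{align*}
    t_j+t_{j-1}&=\bigl((q^\ell-q^j)b_j+(q^{n-j+1}-q^\ell)b_{j-1}\bigr)c_j\\
               &=(q^\ell-1)(b_j-b_{j-1})c_j.
  \end{align*}
  Multiply by $(-1)^j$ and sum over $0\leq j\leq\ell$ to get $(q^\ell-1)S(n,\ell)=t_{-1}+(-1)^\ell t_\ell$.
  Both $t_{-1}$ and $t_\ell$ are zero.
\end{proof}
By Lemma~\ref{lem:zero}, the expression \eqref{eq:reduced} equals $\omega^T_{n\ell}$, and the main theorem is proved.

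The identity in Lemma~\ref{lem:zero} is not new.
It is among those that Prasad and Ram \cite{PRanti} derive from Heine's transformation.
It also expresses the classical inverse relation between $q$-Hermite polynomials and Chebyshev polynomials of the second kind; see \cite{Cigler,Sz} for relations of this type.

\section{The $q$-Hermite Catalan Matrix}
\label{sec:hermite}
Write $[k]_q=1+q+\dotsb+q^{k-1}$.
The entries $a_{nk}$ $(n,k\geq0)$ of the $q$-Hermite Catalan matrix are the polynomials in $q$ determined by $a_{0k}=\delta_{0k}$ and
\begin{equation}
  \label{eq:catalan}
  a_{nk}=a_{n-1,k-1}+[k+1]_q\,a_{n-1,k+1}\quad(n>0),
\end{equation}
with the convention $a_{n,-1}=0$.
In \cite{PRanti}, the next result is deduced from a formula involving a statistic on set partitions.
It also follows directly from Proposition~\ref{prop:inverse}.
\begin{corollary}
  \label{cor:hermite}
  If $T$ has $n$ distinct eigenvalues in $\Fq$ and $n\geq2\ell\geq0$, then
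  \begin{displaymath}
    \omega^T_{n\ell}=(q-1)^\ell q^{\binom\ell2}a_{n,n-2\ell}.
  \end{displaymath}
\end{corollary}
\begin{proof}
  Let $H_m=\sum_{i}\qbin mi z^{m-2i}$, the continuous $q$-Hermite polynomial in $(z+z^{-1})/2$.
  Here $X_j^T=\binom nj$, so multiplying \eqref{eq:inverse} by $z^{n-2j}$ and summing over $j$ gives
  \begin{displaymath}
    (z+z^{-1})^n=\sum_{0\leq k\leq n/2}(-1)^kq^{-\binom k2}\omega^T_{nk}H_{n-2k}.
  \end{displaymath}
  The identity $\qbin mi+\qbin m{i-1}=\qbin{m+1}i+(1-q^m)\qbin{m-1}{i-1}$ yields the usual recurrence $(z+z^{-1})H_m=H_{m+1}+(1-q)[m]_qH_{m-1}$.
  By \eqref{eq:catalan} and induction on $n$,
  \begin{displaymath}
    (z+z^{-1})^n=\sum_{0\leq k\leq n/2}(1-q)^ka_{n,n-2k}H_{n-2k}.
  \end{displaymath}
  The $H_m$ have distinct degrees in $z$, so the coefficients in the two expansions agree.
\end{proof}
As in \cite{PRanti}, comparing Corollary~\ref{cor:hermite} with \eqref{eq:main} gives Touchard's formula \cite{Touchard}
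\begin{displaymath}
  (q-1)^\ell a_{n,n-2\ell}=\sum_{j=0}^\ell(-1)^j\left[\binom nj-\binom n{j-1}\right]\qbin{n-\ell-j}{n-2\ell}q^{\binom{\ell-j+1}2}
\end{displaymath}
for every prime power $q\geq n$, and hence as an identity of polynomials.

\end{document}
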